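# The Tensor-Plus Calculus with Recursive Types and Arbitrary Signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Tensor-Plus Calculus of Chardonnet, de Visme, Valiron and Vilmart draws pairing and branching in one colored PROP. It is known to be complete for finite types without uninterpreted operations. We remove both restrictions. We first give an equational theory that is complete for every signature. We then add arbitrary recursive types, an extension left open by these authors, and prove completeness for matrices indexed by finite trees, over every commutative semiring.

All recursive types can be given cups and caps, without changing the scalars, exactly when the semiring contains an element that behaves as an infinite cardinal. In that case we prove completeness with cups and caps as well. The resulting theory needs equations of unbounded size. Once structural recursion is added, no recursively enumerable theory is sound and complete.

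## I. Introduction

Most data types are built by pairing, by choice and by recursion. A graphical language with the first two must decide what it means for two wires to run side by side. Worlds [2], sheets [3] and tapes [4] record this on the diagram. The Tensor-Plus Calculus [1] does without such marks: two parallel wires $A\parallel B$ stand for $(A\otimes B)\oplus(A\oplus B)$. Its main theorem is that, over any commutative semiring $R$, two diagrams with the same semantics can be rewritten into one another.

The types of [1] are generated by $\mathbf 0$ and $\mathbf 1$ alone. Each is isomorphic to a finite sum $\mathbf 1\oplus\dots\oplus\mathbf 1$, so the theorem concerns finite matrices. It does not cover an unknown operation on an unknown type, nor integers, lists or trees. The conclusion of [1] asks for recursive types and names two obstacles: the normal form and the cups and caps are both defined by induction on types. This paper deals with both.

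Several earlier results are close to ours. Tape diagrams present the free rig category with finite biproducts on a monoidal signature [4, Theorem 5.11]. That free category is therefore known, and our contribution on this point is its presentation by an ordinary PROP. Recursive types given by an isomorphism $X\cong P(X)$ were studied by Blass [5], Gates [6] and Fiore [7] in the cartesian setting, without weights. For constructors with at most one argument, our relations are those of Leavitt path algebras, whose uniqueness theorems [8], [9] are the nearest analogue of our completeness theorem. We allow any arity, a symmetric tensor, duals, and non-cancellative weights.

### A. Strategy of the paper

We do not decompose types into copies of $\mathbf 1$. We derive from local equations that the PROP has biproducts, and we recover $A\otimes B$ as the part of $A\parallel B$ that vanishes when either wire is unused. This works for any signature.

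With recursive types, a diagram then reduces to a weighted sum of patterns. The reduction is that of Lafont's interaction nets [10]. Two such sums need not have a common refinement into disjoint patterns, and we cannot subtract one from the other. We compare them by a terminating procedure that moves weights between overlapping patterns. It uses the classical independence of disequations over infinite sets of trees [11]. For uninterpreted boxes we also borrow the method of generic matrices from [12], [13].

### B. Contributions and plan

- Completeness for every signature and every set of functional equations (Theorems IV.2 and IV.3). This makes the calculus an internal language for all small semiadditive symmetric monoidal categories with distributive tensor (Theorem IV.5).
- Completeness for recursive types in their standard semantics, over every commutative semiring, with variants for cups and caps and for uninterpreted boxes (Theorem IV.4).
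- Three matching impossibility results (Theorem IV.6).

Section II presents the language, Section III its semantics and Section IV the equational theory. The longer proofs are in the appendices.

## II. The Calculus over a Signature

### A. The Wires

Fix a commutative semiring $R$. A *signature* consists of a set of *base colors* $X,Y,\dots$ and a set of *boxes* $g:A\to B$ between the *colors*
$$A,B::=X\mid\mathbf 0\mid\mathbf 1\mid A\oplus B\mid A\otimes B.$$
An object $\mathcal X$ is a list $A_1\parallel\dots\parallel A_m$ of colors, and $\varnothing$ is the empty list.

### B. The Diagrams

Diagrams are the morphisms of the colored PROP, with swap $\sigma$, generated by the boxes, the scalars $[r]:\mathbf 1\to\mathbf 1$ for $r\in R$, and the following nodes together with their mirror images, written $(-)^{\mathsf T}$:
$$
\begin{array}{lll}
\mathsf t:A\parallel B\to A\otimes B, & \mathsf p:A\parallel B\to A\oplus B, & \mathsf c:A\parallel A\to A,\\
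\mathsf n:\varnothing\to A, & \rho:A\otimes\mathbf 1\to A, & \mathsf u:\varnothing\to\mathbf 1.
\end{array}
$$
These are the Tensor, Plus, Contraction, Null, Adapter and Unit of [1]. The other Adapters of [1], and its scalars on other colors, are definable from them. A diagram is *functional* if it contains neither $\mathsf u$ nor $\mathsf u^{\mathsf T}$. We write composition by juxtaposition, from right to left, and use the following abbreviations.

- $\mathsf n_{\mathcal X}:=\mathsf n\parallel\dots\parallel\mathsf n$, and $0:=\mathsf n_{\mathcal Y}\mathsf n_{\mathcal X}^{\mathsf T}:\mathcal X\to\mathcal Y$.
- The maps $i_0:=\mathsf t^{\mathsf T}$, $i_1:=\mathrm{id}\parallel\mathsf n$ and $i_2:=\mathsf n\parallel\mathrm{id}$ have target $A\parallel B$. For $a=1,2$, put $\iota_a:=\mathsf p\,i_a$ and $\pi_a:=\iota_a^{\mathsf T}$.
- $f\otimes g:=\mathsf t(f\parallel g)\mathsf t^{\mathsf T}$ for $f,g$ between colors.
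- $\alpha:=\mathsf t(\mathrm{id}\parallel\mathsf t)(\mathsf t^{\mathsf T}\parallel\mathrm{id})\mathsf t^{\mathsf T}$ and $\tau:=\mathsf t\sigma\mathsf t^{\mathsf T}$.
- The *exclusion* of two wires is $E:=\mathsf p^{\mathsf T}\mathsf p$. The endomorphism $E_{\mathcal X,\mathcal Y}$ of $\mathcal X\parallel\mathcal Y$ applies $E$ to every pair made of a wire of $\mathcal X$ and a wire of $\mathcal Y$, in lexicographic order.
- $\nabla_{\mathcal X}:\mathcal X\parallel\mathcal X\to\mathcal X$ applies $E_{\mathcal X,\mathcal X}$ and then joins corresponding wires by $\mathsf c$.
- $d+e:=\nabla_{\mathcal Y}(d\parallel e)\nabla_{\mathcal X}^{\mathsf T}$ for functional $d,e:\mathcal X\to\mathcal Y$.

The *constants* are $\iota_a,\pi_a,\alpha,\alpha^{\mathsf T},\tau,\rho,\rho^{\mathsf T}$, the scalars and the boxes. An *expression* is a diagram built by composition, $+$ and $\otimes$ from constants, and from identities and zeros between colors.

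### C. The Recursive Types

In a *recursive signature*, each base color is an *atom* or a *name*. Each name $X$ has a *body* $B_X$, which may be any color. The boxes are
$$\mathrm{fold}_X:B_X\to X,\qquad\mathrm{unfold}_X:X\to B_X.$$
This allows mutual recursion. It also covers nested $\mu$-types: take each closed type $\mu Y.A$ as a name with body $A[\mu Y.A/Y]$. Atoms serve as type parameters.

Each atom has a countably infinite set of *values*. The values of the other colors form the least family of sets such that $V(\mathbf 0)=\emptyset$, $V(\mathbf 1)=\{*\}$,
$$V(A\oplus B)=V(A)\sqcup V(B),\qquad V(A\otimes B)=V(A)\times V(B),$$
and $V(X)=\{\mathrm{fold}\,v: v\in V(B_X)\}$ for every name $X$.

A *word* is a tensor product of base colors, the empty word being $\mathbf 1$. Distributivity writes each color as a finite sum of words, with injections and projections given by expressions. Let $W$ be a summand of $B_X$ with $V(W)\neq\emptyset$. Composing its injection with $\mathrm{fold}_X$ gives a *constructor* $k:W\to X$. Composing its projection with $\mathrm{unfold}_X$ gives the *destructor* $\bar k:X\to W$. The values of a name are thus finite trees of constructors, whose leaves may also be values of atoms.

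### D. Examples

**Example II.1.** The name $N$ with body $\mathbf 1\oplus N$ has constructors $\mathrm{zero}$ and $\mathrm{succ}$. If $N\oplus N$ represents the integers, the shift by one is
$$\iota_1\,\overline{\mathrm{succ}}\,\pi_1+\iota_2\,\mathrm{zero}\,\overline{\mathrm{zero}}\,\pi_1+\iota_2\,\mathrm{succ}\,\pi_2 .$$
For $R=\mathbb C$, one step of the Hadamard walk on the infinite line is therefore a finite diagram.

**Example II.2.** With an atom $X$ and two boxes $X\to X$, the quantum switch of [1] becomes a single diagram about two unknown operations on an unknown system.

### E. The Compact Closure

Cups and caps on a type with infinitely many values are not definable (Section III-B). The *compact* version of a recursive signature therefore has further boxes, for each base color $X$:
$$\eta_X:\mathbf 1\to X\otimes X,\qquad\varepsilon_X:X\otimes X\to\mathbf 1.$$
They extend letter by letter to words and summand by summand to all colors. The bent wires of the PROP are $\mathsf t^{\mathsf T}\eta\,\mathsf u$ and $\mathsf u^{\mathsf T}\varepsilon\,\mathsf t$.

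## III. Categorical Semantics

### A. The Models

A *model* is a symmetric monoidal category $\mathbf H$ with finite biproducts whose tensor is additive in each argument. It comes with a semiring homomorphism $R\to\mathbf H(\mathbf 1,\mathbf 1)$ and an interpretation of the base colors and the boxes. Each color then denotes an object, for which we keep the same letter.

The object $A_1\parallel\dots\parallel A_m$ denotes
$$\bigotimes_{j=1}^m(A_j\oplus\mathbf 1)\;\cong\bigoplus_{S\subseteq\{1,\dots,m\}}A_S,\qquad A_S:=\bigotimes_{j\in S}A_j .$$
Here $S$ is the set of wires in use. The semantics $[\![-]\!]$ is the symmetric monoidal functor sending $\parallel$ to $\otimes$ and defined on generators by its *blocks* $A_S\to B_T$. Every generator has the identity as its block from $\emptyset$ to $\emptyset$. The remaining blocks are zero, except as follows.

- $\mathsf t$ has the identity from $\{1,2\}$ to $\{1\}$.
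- $\mathsf p$ has the two injections, and $\mathsf c$ two identities, from $\{1\}$ and $\{2\}$ to $\{1\}$.
- $\mathsf u$ has the identity from $\emptyset$ to $\{1\}$.
- $\rho$, the scalars and the boxes have the corresponding morphism of $\mathbf H$ from $\{1\}$ to $\{1\}$.

Mirror images have the reversed blocks, with projections in place of injections and the inverse unitor in place of the unitor. This is the semantics written $[\![-]\!]^{\oplus\mathbf 1}$ in [1]. For a functional diagram between colors, we identify it with its block from $\{1\}$ to $\{1\}$.

### B. The Standard Model

The *standard model* of a recursive signature interprets $A$ by the set $V(A)$. Morphisms are matrices over $R$ with finitely many nonzero entries in each column, and fold and unfold are the evident bijections. A matrix $\mathbf 1\to A\otimes A$ then has finite support, so it cannot satisfy the snake equation when $V(A)$ is infinite.

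For the compact version we need infinite sums. Call $R$ an *$\omega$-semiring* if it comes with an element $\omega$ such that
$$\omega+1=\omega+\omega=\omega\cdot\omega=\omega .$$
Equivalently, $R$ comes with a homomorphism from $\mathbb N_\infty=\mathbb N\cup\{\omega\}$. Examples are the Booleans and $[0,\infty]$. A countable family in $R$ that takes finitely many values has the sum
$$\sum_j r_j:=\sum_{r}\#\{j:r_j=r\}\cdot r, \tag{1}$$
where an infinite cardinal counts as $\omega$. We interpret $\eta_X$ and $\varepsilon_X$ by the indicator of the diagonal of $V(X)^2$, and multiply matrices using (1). Lemma C.2 shows that this defines a model. Over the Booleans it is the relational semantics.

A *pattern* is a tuple of constructor terms in which each variable occurs exactly twice. Patterns are taken up to renaming, and the sort of a variable is a base color that has values. We write $1_P$ for the indicator function of the set of ground instances of $P$. A pattern between two words has one term for each of their letters. It is *directed* if each variable occurs once on each side.

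**Theorem III.1 (Universality).** *In the standard model, the matrices denoted by functional diagrams between two words are exactly the finite sums $\sum_j r_j1_{P_j}$ with all $P_j$ directed. In the compact version they are exactly the finite sums with arbitrary $P_j$.*

The proof is in Appendix C.

## IV. The Equational Theory

### A. The Functional Case

Figure 1 lists the equations. Several come from [1]: $(\otimes)$, $(\oplus)$, $(\bot)$, $(0)$, (mon), the scalar laws and a variant of (mix). The three schemes in $G$ replace its separate commutation rules and apply to boxes too.

$$
\begin{array}{ll}
(\otimes) & \mathsf t\mathsf t^{\mathsf T}=\mathrm{id}\\
(\oplus) & \mathsf p\mathsf p^{\mathsf T}=\mathrm{id}\\
(\bot) & \mathsf p\mathsf t^{\mathsf T}=0,\quad\mathsf c\mathsf t^{\mathsf T}=0\\
(0) & \mathrm{id}_{\mathbf 0}=0\\
(\text{mix}) & \mathrm{id}_{A\parallel B}=i_0i_0^{\mathsf T}+(i_1i_1^{\mathsf T}+i_2i_2^{\mathsf T})\\
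(\text{dist}) & \mathrm{id}_{(A\oplus B)\otimes C}=(\iota_1\pi_1\otimes\mathrm{id}_C)+(\iota_2\pi_2\otimes\mathrm{id}_C)\\
(\text{mon}) & \mathsf c(\mathsf c\parallel\mathrm{id})=\mathsf c(\mathrm{id}\parallel\mathsf c),\quad\mathsf c\sigma=\mathsf c,\quad\mathsf c\,i_1=\mathrm{id}\\
(\sigma E) & \sigma E=E\sigma\\
(G\mathsf n) & G\,\mathsf n_{\mathcal X}=\mathsf n_{\mathcal Y}\\
(GE) & E_{\mathcal Y,C}(G\parallel\mathrm{id}_C)=(G\parallel\mathrm{id}_C)E_{\mathcal X,C}\\
(G\nabla) & G\,\nabla_{\mathcal X}=\nabla_{\mathcal Y}(G\parallel G)\\
(\rho) & \rho\rho^{\mathsf T}=\mathrm{id},\quad\rho^{\mathsf T}\rho=\mathrm{id},\quad\rho_{A\otimes B}=(\mathrm{id}_A\otimes\rho_B)\alpha\\
(g\rho) & \rho(g\otimes\mathrm{id}_{\mathbf 1})=g\rho\\
(R) & [0]=0,\quad[1]=\mathrm{id},\quad[rs]=[r][s],\quad[r+s]=[r]+[s]
\end{array}
$$

*Fig. 1. The functional equations, to be taken with their mirror images. Here $G:\mathcal X\to\mathcal Y$ is a functional generator or a swap, and $g$ is a constant.*

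Let $\mathcal E$ be any set of further equations between functional diagrams. We write $\equiv$ for the congruence generated by Figure 1 and $\mathcal E$.

**Proposition IV.1 (Soundness).** *If $d\equiv e$, then $[\![d]\!]=[\![e]\!]$ in every model of $\mathcal E$.*

*Proof.* A functional diagram has the identity block from $\emptyset$ to $\emptyset$ and no other nonzero block involving $\emptyset$. The diagram $E_{\mathcal X,\mathcal Y}$ denotes the projector that removes the summands where both $\mathcal X$ and $\mathcal Y$ have a wire in use. Hence $\nabla_{\mathcal X}$ maps the summands $(S,\emptyset)$ and $(\emptyset,S)$ identically to $S$ and removes the others. These facts give the three schemes in $G$. They also show that $+$ adds the blocks between nonempty sets. The abbreviations $\otimes,\iota_a,\pi_a,\alpha,\tau$ denote the corresponding structure of $\mathbf H$, and the other equations are read off the blocks. ∎

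**Theorem IV.2 (Completeness).** *For any signature and any $\mathcal E$, if two functional diagrams $d,e$ have the same semantics in every model of $\mathcal E$, then $d\equiv e$.*

The proof is in Appendix A.

### B. The General Case

For diagrams with Units we add the following equations and their mirror images, all adapted from [1]. For functional $s:\mathbf 1\to\mathbf 1$, put $v_s:=(\mathrm{id}\parallel\mathsf u^{\mathsf T}s)\mathsf c^{\mathsf T}\mathsf u$.
$$
\begin{array}{ll}
(\mathsf u1) & \rho\,\mathsf t(\mathrm{id}_A\parallel\mathsf u)=\mathrm{id}_A\\
(\mathsf u2) & \mathsf n^{\mathsf T}\mathsf u=\mathrm{id}_\varnothing\\
(\mathsf u3) & E(\mathsf u\parallel\mathsf u)=\mathsf c^{\mathsf T}\mathsf u\\
(\text{Can}) & v_s=v_{s'}\quad\text{whenever }s+\mathrm{id}\equiv s'+\mathrm{id}\text{ in the functional theory.}
\end{array}
$$
The first three are sound by inspection of the blocks. The last is sound because the two blocks of $v_s$ are $s+\mathrm{id}$ and $\mathrm{id}$.

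**Theorem IV.3.** *With these equations, soundness and completeness hold for all diagrams.*

The proof is in Appendix B.

### C. The Recursive Case

For a recursive signature, $\mathcal E$ consists of
$$
\begin{array}{ll}
(\mu) & \mathrm{fold}_X\,\mathrm{unfold}_X=\mathrm{id},\quad\mathrm{unfold}_X\,\mathrm{fold}_X=\mathrm{id}\\
(\mu0) & \mathrm{id}_X=0\quad\text{when }V(X)=\emptyset .
\end{array}
$$
In the compact version we add the following, with associators and unitors omitted:
$$
\begin{array}{ll}
(\text{snake}) & (\varepsilon_X\otimes\mathrm{id})(\mathrm{id}\otimes\eta_X)=\mathrm{id},\quad\tau\eta_X=\eta_X,\quad\varepsilon_X\tau=\varepsilon_X\\
(\text{slide}) & \varepsilon_X(k\otimes\mathrm{id}_X)=\varepsilon_W(\mathrm{id}_W\otimes\bar k)\quad\text{for each constructor }k:W\to X\\
(\text{loop}) & \varepsilon_X\eta_X=[\#V(X)]\\
(\text{occ}) & \varepsilon_X(\mathrm{id}_X\otimes K)(\eta_X\otimes\mathrm{id}_W)=0\quad\text{for each chain }K:X\otimes W\to X.
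\end{array}
$$
A *chain* of length $m\ge1$ consists of $m$ constructors, each feeding one argument of the next. The input $X$ is an argument of the first, and $W$ lists all other arguments. So (occ) is the occurs check: no finite tree is a proper subtree of itself.

**Theorem IV.4 (Completeness for Recursive Types).** *Fix any recursive signature. Let $d,e:\mathcal X\to\mathcal Y$ be diagrams, functional or not.*

1. *Over every commutative semiring, $d\equiv e$ if and only if $[\![d]\!]=[\![e]\!]$ in the standard model.*
2. *The same holds for the compact version, over every $\omega$-semiring.*
3. *Let $R$ be $\mathbb R_{\ge0}$ or a field of characteristic zero, and add arbitrary uninterpreted boxes to the non-compact signature. Then $d\equiv e$ if and only if $[\![d]\!]=[\![e]\!]$ in the standard model for all interpretations of these boxes by finitely supported matrices.*

The proof is in Appendix D. With no base colors, item 1 recovers the completeness theorem of [1] for our list of equations, so the two theories agree on their common diagrams. Item 3 needs some hypothesis on $R$. A box $s:\mathbf 1\to\mathbf 1$ satisfies $ss=s$ under every Boolean interpretation, but not in matrices over Boolean polynomials.

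The normal form of [1] has no direct analogue here. On $N\otimes N$, the identity and the symmetry are the patterns $(x,y,x,y)$ and $(x,y,y,x)$. They overlap on the infinite set of tuples $(v,v,v,v)$, and every pattern contained in this set is ground. Hence they cannot be split into finitely many patterns that are pairwise equal or disjoint.

### D. The Calculus as an Internal Language

Let $\mathbf S$ be the category of colors and functional diagrams modulo $\equiv$.

**Theorem IV.5.** *The category $\mathbf S$ is the free model of $\mathcal E$: the semantics is the unique functor from $\mathbf S$ to any model of $\mathcal E$ that strictly preserves the chosen structure. Moreover, $\mathbf S$ is equivalent to the whole functional PROP modulo $\equiv$. Every small model is equivalent to $\mathbf S$ for some signature and some $\mathcal E$.*

The proof is in Appendix A.

### E. The Limits

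**Theorem IV.6.** *Assume $0\neq1$ in $R$.*

1. *Let $T$ have body $N\oplus T\oplus T\oplus(T\otimes T)$. If $N$ and $T$ have duals in a model of $(\mu)$ with $\mathbf H(\mathbf 1,\mathbf 1)\cong R$, then $R$ is an $\omega$-semiring.*
2. *Over any $\omega$-semiring, the compact calculus with the single name $N$ has no sound and complete set of equations with a bounded number of folds and unfolds.*
3. *Extend the non-compact calculus with the name $N$ by an iterator $\mathrm{it}(f):N\otimes A\to A$ for each functional $f:A\to A$, denoting $(m,a)\mapsto f^m(a)$. Then the valid equations between scalar-free diagrams are not recursively enumerable.*

The proof is in Appendix E.

## V. Conclusion

Completeness of the Tensor-Plus Calculus extends to arbitrary signatures and arbitrary recursive types, with no condition on the commutative semiring. It extends to cups and caps under a condition that is necessary for them to exist. The strongest statement one might ask for, an effective complete theory for recursive programs as well as recursive types, is false. We have not treated the standard semantics of uninterpreted boxes together with cups and caps, and we do not claim that our equations are independent.

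## Appendix A. Completeness of the Functional Fragment

All diagrams in this appendix are functional, and $=$ stands for $\equiv$.

**Lemma A.1.** *The operations $+$ and $0$ make each homset a commutative monoid, and composition is bilinear.*

*Proof.* By $(G\mathsf n)$ and induction, $d\,\mathsf n_{\mathcal X}=\mathsf n_{\mathcal Y}$ for every $d:\mathcal X\to\mathcal Y$. With the mirror image, this makes $\varnothing$ a zero object.

An exclusion is idempotent by $(\oplus)$, and does not depend on the order of its two wires by $(\sigma E)$. Two exclusions that share exactly one wire commute, by $(GE)$ for the swap of their other wires. So all exclusions on an object commute.

Every diagram is a composite of generators and swaps placed beside identities. Each such factor commutes with the exclusions between its own wires and an outside wire $C$, by $(GE)$. The other exclusions involving $C$ do not touch it. Hence $E_{\mathcal X,\mathcal Y}$ is natural in $\mathcal X$, and by symmetry in $\mathcal Y$.

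Next, $\nabla_{\mathcal X\parallel\mathcal X'}$ is $\nabla_{\mathcal X}\parallel\nabla_{\mathcal X'}$ preceded by a permutation and two further exclusions. One is between the first copy of $\mathcal X$ and the second copy of $\mathcal X'$, and the other is between the remaining two copies. Both are natural. So the diagrams satisfying $(G\nabla)$ are closed under $\parallel$, as well as under composition. Thus $\nabla$ is natural, and so is $\nabla^{\mathsf T}$.

Let $m_{\mathcal X}$ be the wirewise Contraction, so that $\nabla_{\mathcal X}=m_{\mathcal X}E_{\mathcal X,\mathcal X}$. By (mon), $(m_{\mathcal X},\mathsf n_{\mathcal X})$ is a commutative monoid. Symmetry and naturality of $E$ give commutativity and the unit law for $\nabla_{\mathcal X}$. By naturality again, both $\nabla(\nabla\parallel\mathrm{id})$ and $\nabla(\mathrm{id}\parallel\nabla)$ equal the ternary wirewise Contraction preceded by all exclusions between distinct copies of $\mathcal X$. So $(\nabla,\mathsf n)$ is a natural commutative monoid and its mirror image is a natural cocommutative comonoid. The claim follows from the definition of $+$. ∎

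**Lemma A.2.** *The object $A\parallel B$ is the biproduct of $A\otimes B$, $A$ and $B$, with injections $i_a$ and projections $i_a^{\mathsf T}$. The color $A\oplus B$ is the biproduct of $A$ and $B$. Every object is isomorphic to a color. On $\mathbf S$, the tensor is a bifunctor, additive in each argument, and*
$$\mathsf t(f\parallel g)=(f\otimes g)\mathsf t,\qquad(f\parallel g)\mathsf t^{\mathsf T}=\mathsf t^{\mathsf T}(f\otimes g),\qquad\mathsf t\sigma=\tau\mathsf t. \tag{2}$$

*Proof.* Let $a,b\in\{1,2\}$. Since $\varnothing$ is a zero object, $i_a^{\mathsf T}i_b$ is $\mathrm{id}$ if $a=b$ and $0$ otherwise. Naturality of $E$ gives $Ei_a=i_a$, so $\mathsf t\,i_a=\mathsf t\mathsf p^{\mathsf T}\mathsf p\,i_a=0$ by the mirror image of $(\bot)$. Likewise $i_a^{\mathsf T}\mathsf t^{\mathsf T}=0$. With $(\otimes)$ and (mix), these are the biproduct equations for $A\parallel B$.

We have $\pi_a\iota_b=i_a^{\mathsf T}Ei_b=i_a^{\mathsf T}i_b$. Placing (mix) between $\mathsf p$ and $\mathsf p^{\mathsf T}$ gives $\iota_1\pi_1+\iota_2\pi_2=\mathrm{id}$. So $A\oplus B$ is a biproduct and $A\parallel B\cong(A\otimes B)\oplus(A\oplus B)$. Also $\varnothing\cong\mathbf 0$ by $(0)$. By induction, every object is isomorphic to a color.

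Both $\mathsf t(f\parallel g)$ and $\mathsf t\sigma$ vanish on $i_1$ and $i_2$. By (mix), they are unchanged when precomposed with $\mathsf t^{\mathsf T}\mathsf t$. This and its mirror image give (2). Since $\mathsf t$ is a split epimorphism, $\otimes$ is a bifunctor and $\tau$ is a natural involution.

The functor $F=-\otimes\mathrm{id}_C$ preserves $0$ because $\mathsf t\,i_2=0$. Write $f+f'=(f\pi_1+f'\pi_2)(\iota_1+\iota_2)$, apply $F$, and insert (dist) between the two factors. This gives $F(f+f')=Ff+Ff'$. The other argument follows by conjugating with $\tau$. ∎

For a bracketing $\beta$ of $A_1\otimes\dots\otimes A_m$, with $m\ge1$, let $\mathsf t_\beta:A_1\parallel\dots\parallel A_m\to\beta$ be the corresponding tree of Tensors. For nonempty $S$, give $A_S$ the induced bracketing. Let $\kappa_S$ be the mirrored tree of Tensors with source $A_S$, with Nulls on the wires outside $S$.

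**Lemma A.3.** *The maps $\kappa_S$ and $\kappa_S^{\mathsf T}$ exhibit $A_1\parallel\dots\parallel A_m$ as the biproduct of the $A_S$ with $S\neq\emptyset$. The map $\alpha$ is a natural isomorphism with inverse $\alpha^{\mathsf T}$. A composite $\beta\to\beta'$ of tensor products of $\mathrm{id},\alpha^{\pm1},\tau$ depends only on the permutation it induces on the factors.*

*Proof.* We argue by induction on $\beta$. Its outermost tensor splits the wires as $\mathcal X\parallel\mathcal X'$. Choose colors $A\cong\mathcal X$ and $A'\cong\mathcal X'$. By Lemma A.2 and the induction hypothesis, $A\parallel A'$ is the biproduct of the $A_S\otimes A'_{S'}$, the $A_S$ and the $A'_{S'}$. Transported back using (2), the injections are
$$(\kappa_S\parallel\kappa_{S'})\mathsf t^{\mathsf T},\qquad\kappa_S\parallel\mathsf n_{\mathcal X'},\qquad\mathsf n_{\mathcal X}\parallel\kappa_{S'}, \tag{3}$$
and the projections are their mirror images. This is the first claim.

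Let $\beta'$ be another bracketing. A Null entering a Tensor makes its output a Null, because $\mathsf t\,i_a=0$. Hence $\mathsf t_{\beta'}\kappa_S=0$ for every proper subset $S$, and so $\mathsf t_{\beta'}=(\mathsf t_{\beta'}\mathsf t_\beta^{\mathsf T})\mathsf t_\beta$. For three wires this reads $\alpha\,\mathsf t(\mathsf t\parallel\mathrm{id})=\mathsf t(\mathrm{id}\parallel\mathsf t)$, and conversely for $\alpha^{\mathsf T}$.

As $\mathsf t_\beta$ is a split epimorphism, invertibility and naturality of $\alpha$ follow from these equations and (2). Moreover, any composite $h$ as in the statement satisfies $h\,\mathsf t_\beta=\mathsf t_{\beta'}\gamma$, where $\gamma$ is the induced permutation of wires. This determines $h$. ∎

Use left bracketings, and put $d[T,S]:=\kappa_T^{\mathsf T}d\,\kappa_S$ for nonempty $S,T$.

**Lemma A.4.** *Each $d[T,S]$ equals an expression. The category $\mathbf S$ is a model, and in it the block of $[\![d]\!]$ from $S$ to $T$ is $d[T,S]$.*

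*Proof.* For a generator or a swap, $d[T,S]$ is the block prescribed in Section III-A, by Lemma A.2, $(\bot)$ and (mon). Lemma A.3 gives $(ed)[U,S]=\sum_Te[U,T]\,d[T,S]$. By (3) and $\mathsf t\,i_a=0$, we have, up to rebracketing,
$$
(d\parallel e)[T\sqcup T',S\sqcup S']=
\begin{cases}
d[T,S]\otimes e[T',S'] & \text{if all four sets are nonempty},\\
d[T,S] & \text{if }S'=T'=\emptyset,\\
e[T',S'] & \text{if }S=T=\emptyset,\\
0 & \text{otherwise.}
\end{cases}
$$
By induction every $d[T,S]$ is an expression. In particular, every morphism of $\mathbf S$ is one.

Consider the morphisms $f$ with $\rho(f\otimes\mathrm{id}_{\mathbf 1})=f\rho$. They include identities, zeros and constants, and are closed under composition and sum. They are closed under $\mathrm{id}\otimes-$ by $(\rho)$ and naturality of $\alpha$. Since they include $\tau$, they are closed under $\otimes$. So $\rho$ is natural.

Take $\rho\tau$ as left unitor. The pentagon and hexagon follow from Lemma A.3. For the triangle, $(\rho)$ and naturality give
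$$\rho_A\otimes\mathrm{id}_B=\tau\rho_{B\otimes A}\alpha^{-1}\tau=(\mathrm{id}_A\otimes\rho_B)\,\alpha(\tau\otimes\mathrm{id})\alpha^{-1}\tau .$$
By Lemma A.3 this equals $(\mathrm{id}_A\otimes\rho_B\tau)\alpha$. With $(R)$, the category $\mathbf S$ is therefore a model. The recursion above is exactly the one satisfied by the blocks of $[\![d]\!]$. ∎

*Proof of Theorems IV.2 and IV.5.* By Lemma A.4, $\mathbf S$ satisfies $\mathcal E$. Since $d=\sum_{S,T}\kappa_T\,d[T,S]\,\kappa_S^{\mathsf T}$, the semantics in $\mathbf S$ determines $d$. This is completeness.

By soundness, the semantics is a structure-preserving functor from $\mathbf S$ to any model of $\mathcal E$. It is unique because every morphism is an expression. The equivalence with the functional PROP follows from Lemma A.2.

Given a small model, take a base color for each object and a box for each morphism between the denotations of two colors. Let $\mathcal E$ consist of all true functional equations. The semantics is then surjective on objects, full and faithful. ∎

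## Appendix B. Completeness of the Whole Calculus

For functional $F:A\parallel\mathbf 1\to\mathcal Y$, write $F^\circ:=F(\mathrm{id}_A\parallel\mathsf u)$. Define
$$
\begin{aligned}
q&:=\iota_1\rho\,\mathsf t+\iota_2i_2^{\mathsf T}&&:A\parallel\mathbf 1\to A\oplus\mathbf 1,\\
w&:=(\mathsf t^{\mathsf T}\rho^{\mathsf T}+i_1)\pi_1+i_2\pi_2&&:A\oplus\mathbf 1\to A\parallel\mathbf 1,\\
\varphi&:=\mathsf t^{\mathsf T}\rho^{\mathsf T}+i_1+i_2&&:\mathbf 1\to\mathbf 1\parallel\mathbf 1,
\end{aligned}
$$
and $J:=q^\circ$. By Lemma A.2, $qw=\mathrm{id}$ and $q\,i_1=0$.

**Lemma B.1.** *We have $\mathrm{id}_A\parallel\mathsf u=wJ$ and $\mathsf u\parallel\mathsf u=\varphi\,\mathsf u$.*

*Proof.* Exclusions are commuting idempotents, so $(\mathsf u3)$ gives
$$\nabla^{\mathsf T}_{A\parallel\mathbf 1}(\mathrm{id}\parallel\mathsf u)=E_{A\parallel\mathbf 1,A\parallel\mathbf 1}(\mathrm{id}\parallel\mathsf u\parallel\mathrm{id}\parallel\mathsf u)\mathsf c^{\mathsf T}.$$
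The exclusion passes through $F\parallel F'$ and is absorbed by $\nabla_{\mathcal Y}$. Hence $(F+F')^\circ=\nabla_{\mathcal Y}(F^\circ\parallel F'^\circ)\mathsf c^{\mathsf T}$, which depends only on $F^\circ$ and $F'^\circ$.

By $(\mathsf u1)$ and $(\mathsf u2)$, $(\rho\,\mathsf t)^\circ=(i_1^{\mathsf T})^\circ$. Under $(-)^\circ$ we may therefore replace the summand $i_1i_1^{\mathsf T}$ of (mix) by $i_1\rho\,\mathsf t$. The resulting sum is $wq$, which proves the first equation.

For $A=\mathbf 1$, replace instead the summand $\mathsf t^{\mathsf T}\mathsf t$ by $\mathsf t^{\mathsf T}\rho^{\mathsf T}i_1^{\mathsf T}$. The resulting sum $F$ satisfies $F^\circ=\mathrm{id}\parallel\mathsf u$, $FE=F$ and $F\mathsf c^{\mathsf T}=\varphi$. So $\mathsf u\parallel\mathsf u=FE(\mathsf u\parallel\mathsf u)=\varphi\,\mathsf u$ by $(\mathsf u3)$. ∎

**Proposition B.2.** *Two diagrams with the same semantics in $\mathbf S$ are equal modulo $\equiv$.*

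*Proof.* By Lemma A.2 we may assume that they go between colors $A$ and $B$. Pull every $\mathsf u$ to the top and every $\mathsf u^{\mathsf T}$ to the bottom. Create one of each by $(\mathsf u2)$ if needed, and merge them by Lemma B.1. The diagram becomes
$$(\mathrm{id}_B\parallel\mathsf u^{\mathsf T})F(\mathrm{id}_A\parallel\mathsf u)=J^{\mathsf T}(w^{\mathsf T}Fw)J \tag{4}$$
with $F$ functional.

For functional $f:A\oplus\mathbf 1\to B\oplus\mathbf 1$, the four blocks of $J^{\mathsf T}fJ$ are the entries $\pi_af\iota_b$, with $\mathrm{id}$ added to $\pi_2f\iota_2$. So our two diagrams have the forms
$$J^{\mathsf T}(f_0+\iota_2s\pi_2)J\quad\text{and}\quad J^{\mathsf T}(f_0+\iota_2s'\pi_2)J,\qquad\text{where }s+\mathrm{id}=s'+\mathrm{id}\text{ in }\mathbf S.$$
By (Can), it suffices to prove
$$J^{\mathsf T}f_0\,q\,(\mathrm{id}_A\parallel v_s)=J^{\mathsf T}(f_0+\iota_2s\pi_2)J.$$

Put $h:=q^{\mathsf T}f_0q$. After its two mirrored Units are merged, the left side has the form (4) with
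$$F=(\mathrm{id}_B\parallel\varphi^{\mathsf T})(h\parallel s)(\mathrm{id}_A\parallel\mathsf c^{\mathsf T}).$$
When the input $\mathbf 1$ is in use, it goes either to $h$ or to $s$. Since $h\,i_1=0$, the wire $A$ can be in use only when $\mathbf 1$ goes to $h$. So $F$ has the same blocks as $h+i_2s\,i_2^{\mathsf T}$, and equals it by Theorem IV.2. Finally $qw=\mathrm{id}$ and $i_2^{\mathsf T}w=\pi_2$ give $w^{\mathsf T}Fw=f_0+\iota_2s\pi_2$. ∎

Theorem IV.3 follows, since $\mathbf S$ is a model of $\mathcal E$.

## Appendix C. Reduction to Patterns

We work in $\mathbf S$ for a recursive signature, with ordinary string diagrams for $\otimes$. We use two standard coherence facts. The value of an acyclic string diagram depends only on its graph with ordered ports [15]. If the wire colors carry cups and caps satisfying (snake), the same holds for arbitrary undirected diagrams [16], [17].

By $(\mu0)$, words without values are zero objects, and we omit them. A morphism is determined by its *entries* between the remaining summand words. By $(\mu)$, the constructors $k\neq l$ of a name $X$ satisfy
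$$\bar kk=\mathrm{id},\qquad\bar kl=0,\qquad\sum_kk\bar k=\mathrm{id}_X. \tag{5}$$

A pattern $P$ between two words defines a morphism $\langle P\rangle$. Draw its input terms with destructors and its output terms with constructors, and join the two occurrences of each variable by a wire. No cup or cap is needed if $P$ is directed. The matrix of $\langle P\rangle$ is $1_P$. If the sort of a variable $x$ is a name, inserting (5) on its wire gives
$$\langle P\rangle=\sum_k\big\langle P[k(\vec y)/x]\big\rangle, \tag{6}$$
with fresh variables $\vec y$. For a bent wire this also uses (slide).

**Lemma C.1.** *Every entry of every block of a diagram $d$ is a finite sum $\sum_jr_j\langle P_j\rangle$, with directed patterns in the non-compact case. If $d$ has at most $b$ folds and unfolds, then (occ) is needed only for chains of length at most $b$.*

*Proof.* A *net* is a string diagram made of constructors and destructors, with cups and caps if available. By naturality, the entries of $\iota_a,\pi_a,\alpha^{\pm1},\tau,\rho^{\pm1}$ are zero or structural isomorphisms. Those of fold and unfold are constructors and destructors. Entries of composites and of parallel products are sums of composites and of tensors of entries. By induction on $d$, every entry is an $R$-linear combination of nets with at most $b$ constructors and destructors.

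In the non-compact case, apply (5) whenever a constructor feeds a destructor. This removes two nodes or makes the net zero. When no such pair remains, the output of each constructor leads through constructors to the output boundary. Likewise, the input of each destructor comes through destructors from the input boundary. The net is then $\langle P\rangle$ for a directed pattern $P$.

In the compact case, use (slide) to turn every destructor into a bent constructor. Call the output of a constructor its *principal* port. By (slide) and (5), a wire between two principal ports either makes the net zero or lets us remove both nodes. Repeat until no such wire remains.

Now follow principal ports from any node. If this never reaches the boundary, it enters a cycle, and the net is zero by (occ). Otherwise the nodes form a forest rooted at the boundary, whose free leaves are paired by wires. Closed loops are scalars by (loop), and the rest is some $\langle P\rangle$. ∎

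**Lemma C.2.** *Over an $\omega$-semiring, Section III-B defines a model of the compact equations.*

*Proof.* First take $R=\mathbb N_\infty$, where all countable sums exist and can be regrouped freely. Countable sets and arbitrary matrices form a model, and the equations hold in it by their meaning on finite trees. By Lemma C.1, every matrix denoted by a morphism of $\mathbf S$ takes finitely many values.

For general $R$, map these matrices along $\mathbb N_\infty\to R$. Take the colors as objects and the $R$-linear spans of the images as homsets. All these matrices take finitely many values, so their products are defined by (1). The sum (1) is $R$-linear, as one sees by partitioning the indices according to the values of all families involved. It also commutes with $\mathbb N_\infty\to R$. Hence the spans are closed under matrix and Kronecker products. The laws of a model are multilinear, so they are inherited from the spanning sets. The compact equations are inherited as well. ∎

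Theorem III.1 follows from Lemma C.1, soundness, and $[\![\langle P\rangle]\!]=1_P$.

## Appendix D. Comparing Sums of Patterns

To *split* a variable $x$ whose sort is a name is to replace $P$ by all the patterns $P[k(\vec y)/x]$. An *expansion* of $P$ is a set obtained from $\{P\}$ by finitely many splittings. Its members partition the ground instances of $P$. Let $U_h(P)$ be the expansion obtained in $h$ rounds, each splitting all variables whose sort is a name.

A pattern $P$ *refines* $Q$ if $P=Q\theta$ for a substitution $\theta$. Every variable occurs exactly twice in both patterns, so no variable is repeated among the terms $\theta(x)$. Splitting these variables down to depth $h$ shows:

$(*)$ If $P$ refines $Q$, then for all large $h$ some expansion of $P$ is a subset of $U_h(Q)$.

**Lemma D.1.** *If every ground instance of $P$ is an instance of one of $Q_1,\dots,Q_m$, then $P$ has an expansion in which each member refines some $Q_j$.*

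*Proof.* Start with $U_h(P)$, where $h$ exceeds the depth of all $Q_j$. Then split until no variable has a sort with finitely many values. This terminates: the arguments of a constructor of such a sort are again names with finitely many values, of smaller maximal height. Let $P'$ be a resulting pattern.

We claim that some ground substitution $\theta$ keeps all distinct subterms of $P'$ distinct. Consider two distinct terms of the same sort and a variable $x$. At most one value $v$ for $x$ makes them equal. Indeed, at a topmost position where their symbols differ, one must have $x$ and the other a term $t\neq x$ with $v=t[v/x]$. Finiteness of $v$ prevents $x$ from occurring in $t$, so $v=t$. All remaining sorts are infinite, so we can assign the variables one at a time, avoiding finitely many values at each step.

By hypothesis, $P'\theta$ is an instance of some $Q_j$. In $P'$, variables whose sort is a name lie at depth at least $h$. So $P'$ already has the constructors of $Q_j$ at the same positions. The two subterms of $P'$ at the occurrences of any variable of $Q_j$ become equal under $\theta$, and hence are equal. Thus $P'$ refines $Q_j$. ∎

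**Proposition D.2.** *Let $\mathcal P$ be a set of patterns with the same tuple of sorts, closed under refinement. Let $\langle-\rangle$ be a map from $\mathcal P$ to an $R$-semimodule that satisfies (6). For $P_1,\dots,P_m\in\mathcal P$,*
$$\sum_jr_j1_{P_j}=\sum_js_j1_{P_j}\quad\Longrightarrow\quad\sum_jr_j\langle P_j\rangle=\sum_js_j\langle P_j\rangle .$$

*Proof.* We maintain a table with $m$ columns. Each column is a finite set of triples $(Q,r,s)$ whose patterns have pairwise disjoint sets of ground instances. Initially column $j$ contains only $(P_j,r_j,s_j)$. We use two operations:

- replace a triple by the members of an expansion of its pattern, with the same coefficients;
- merge two triples with the same pattern, by deleting one and adding its coefficients to the other.

Both preserve the four sums $\sum r\langle Q\rangle$, $\sum s\langle Q\rangle$, $\sum r1_Q$ and $\sum s1_Q$. Call a triple *balanced* if $r=s$. It suffices to reach a table in which all triples are balanced.

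To *clean* column $j$, consider its unbalanced triples. Every ground instance of such a triple also lies in a triple of another column, since otherwise the two functions would differ there. By Lemma D.1, expand these triples into pieces that each refine a pattern of another column. Choose $h$ large and replace every pattern $Q$ of the other columns by $U_h(Q)$. By $(*)$, expand the pieces further so that each has exactly the pattern of a triple in another column. Merge each piece into one such triple.

The *profile* of a ground tuple $v$ lists the column and the two coefficients of each triple containing $v$. It has at most $m$ items. If it has an unbalanced item in column $j$, then cleaning that column shortens it by one. Otherwise the cleaning leaves it unchanged.

A *round* cleans columns $1,\dots,m$ in turn. If a round leaves a profile unchanged, all its items are balanced, and it never changes again. A profile can shorten at most $m$ times, so after $m+1$ rounds all profiles are balanced. Every pattern has a ground instance, so all triples are balanced. ∎

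*Proof of Theorem IV.4.* Soundness has been shown. The blocks of a diagram in any model are the images of its blocks in $\mathbf S$. By Proposition B.2, it therefore suffices to show that two morphisms of $\mathbf S$ between words are equal when they have the same standard semantics. For items 1 and 2, write both as sums of patterns by Lemma C.1. Pad with zero coefficients so that the lists of patterns agree, and apply Proposition D.2.

For item 3, treat the entries of the new boxes as further nodes in nets. They can be interpreted independently of one another. Reduce each net as in Lemma C.1, and list its new nodes as $L=(g_1,\dots,g_\ell)$, sorted by a fixed order on their labels. Cutting these nodes out leaves a pattern on the boundary and on their ports. Let $\mathcal P_L$ be the set of patterns that arise in this way from acyclic nets, and let $\langle P\rangle$ be the net with the nodes put back. Inserting (5) on a wire keeps a net acyclic and reduced. So $\mathcal P_L$ is closed under refinement and (6) holds.

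The group $\Gamma_L$ of permutations of equally labeled nodes acts on $\mathcal P_L$ without changing $\langle P\rangle$. Since $|\Gamma_L|$ is invertible in $R$, we may average over it. Each morphism is then $\sum_L\sum_jr_{L,j}\langle P_{L,j}\rangle$, where every function $F_L:=\sum_jr_{L,j}1_{P_{L,j}}$ is $\Gamma_L$-invariant. Its matrix coefficient at boundary values $v$ is
$$\sum_L\sum_{w_1,\dots,w_\ell}F_L(v,w_1,\dots,w_\ell)\,g_1(w_1)\cdots g_\ell(w_\ell),$$
where $w_a$ ranges over the values at the ports of $g_a$.

Restrict the supports of the boxes to any finite set. This coefficient is then a polynomial in the entries of the boxes, and over our $R$ a polynomial is determined by its values. The monomial $g_1(w_1)\cdots g_\ell(w_\ell)$ has coefficient $|\Gamma_Lw|\,F_L(v,w)$, where $\Gamma_Lw$ is the orbit of $w=(w_1,\dots,w_\ell)$. So the semantics determines every $F_L$. Apply Proposition D.2 for each $L$. ∎

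## Appendix E. Proof of Theorem IV.6

*Item 1.* The dimension of an object with a dual is the trace of its identity. It is invariant under isomorphism, additive on biproducts and multiplicative on tensors. So $a=\dim N$ and $b=\dim T$ satisfy
$$a=1+a,\qquad b=a+2b+b^2.$$
In the manner of Fiore and Leinster [14], put $z:=a+b+b^2$, so that $b+z=b$. Then $z+z=a+b^2+(b+z)=z$. Since $a+1=a$, we also have $z+1=z$ and $b+1=b$.

Multiplying $b+z=b$ by $b$ gives $b^2+bz=b^2$, and hence $z+bz=z$. Multiplying $b+1=b$ by $z$ gives $bz+z=bz$. So $bz=z$. Multiplying the equation for $b$ by $z$ now gives $z=az+z$, and $az+z=(a+1)z=az$. Thus $z^2=az+bz+b^2z=z$. We may take $\omega=z$.

*Item 2.* Fix $b$, and let $\mathcal E_b$ consist of the compact equations with (occ) restricted to chains of length at most $b$. Consider a valid equation with at most $b$ folds and unfolds on each side. Proposition D.2 does not use (occ). So by Lemma C.1, the proof of Theorem IV.4 derives this equation from $\mathcal E_b$. It remains to give a model of $\mathcal E_b$ that violates (occ) for the chain $\mathrm{succ}^{m}$, where $m=b+1$.

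Interpret $N$ by $\mathbb N\sqcup\mathbb Z/m\mathbb Z$, with zero in $\mathbb N$ and the successor acting on both parts. Fold is still a bijection. The trace of $\mathrm{succ}^j$ counts fixed points, so it is $0$ for $1\le j\le b$ and $m$ for $j=m$.

The construction of Lemma C.2 still applies. Indeed, a cycle in a reduced net is now a closed component made of successors, so it contributes only a scalar. The successor is injective, so patterns still denote $0/1$ matrices. We thus obtain a model of $\mathcal E_b$ over $R$. Finally $m\neq0$ in $R$, since otherwise $\omega=m\omega=0$ and $1=1+\omega=\omega=0$.

*Item 3.* Call a function between powers of $\mathbb N$ definable if a scalar-free diagram denotes its matrix. Zero and successor are definable, and definable functions are closed under composition and products. The diagram $\mathrm{it}(\mathrm{id}_{\mathbf 1})$ erases a number. The diagram $\mathrm{it}(\mathrm{succ}\otimes\mathrm{succ})$, started at $(0,0)$, copies one. So projections and pairing are available.

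Suppose $f(0,y)=g(y)$ and $f(m+1,y)=h(m,y,f(m,y))$. Then $f$ is obtained by iterating $(j,y,z)\mapsto(j+1,y,h(j,y,z))$ from $(0,y,g(y))$ and projecting. Hence every primitive recursive function is effectively definable.

Given a Turing machine, we can thus build a diagram for the function whose value at $m$ is $1$ if the machine halts within $m$ steps, and $0$ otherwise. As $0\neq1$ in $R$, it has the same matrix as the constant function $0$ exactly when the machine never halts. The set of such machines is not recursively enumerable. ∎
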